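\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\oG}{\overline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Rational families in ranks three and four]{Rational Families of Vector Bundles on Curves:\\ the Components in Ranks Three and Four}
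\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r$ with fixed determinant on a curve of genus $g\geq2$. For $r=2$ and odd degree, Castravet found the irreducible components of the spaces of rational curves on $M$. We find them for $r=3$ and $r=4$, on every curve and in every degree. They are indexed by the solutions of an explicit system of inequalities. These inequalities are necessary in every rank, but they are not sufficient when $g\geq3$ and $r\geq g+4$. We also compute, in every rank, the maximal rationally connected quotient of each component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a smooth complex projective curve $C$ of genus $g\geq2$ and a line bundle $\xi$ of degree $d$ on $C$. Let $M$ be the moduli space of stable bundles of rank $r\geq2$ with determinant $\xi$. We leave out the case where $g=r=2$ and $d$ is even. Put
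\[ c=g-1,\qquad h=\gcd(r,d). \]
Then $K_M=\Theta^{-2h}$, where $\Theta$ is the theta bundle \cite{DN}. For $k\geq1$, the scheme $\Hom_k(\PP^1,M)$ of morphisms $f$ with $\deg f^*\Theta=k$ has expected dimension $2hk+(r^2-1)c$.

For $r=2$ and $d=1$, Castravet \cite{C1,C2} determined its irreducible components and their maximal rationally connected (MRC) quotients. In higher rank, Sun \cite{Su} studied the curves of minimal degree. Mustopa and Teixidor i Bigas \cite{MT} constructed the components with balanced generic splitting, as well as further components coming from spaces of extensions, and showed that all components arise from iterated extensions. The remaining problem is to decide which families of iterated extensions are components. To our knowledge, a complete list was not available in any rank $r\geq3$.

A morphism $f:\PP^1\to M$ is induced by a bundle $F$ on $\PP^1\times C$. Suppose that $F$ splits on a general ruling $\PP^1\times\{x\}$ as $\bigoplus_{i=1}^m O(a_i)^{r_i}$, with $a_1>\dots>a_m$. Then $F$ has a canonical filtration with torsion-free pieces $F_1,\dots,F_m$, where $F_i$ has generic splitting $O(a_i)^{r_i}$. Let $d_i$ be the degree of $F_i$ on $\{p\}\times C$, and let $\de_i=c_2(F_i(-a_i))\geq0$. The \emph{type} of $f$ is
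\[ \tau=(r_i,a_i,d_i,\de_i)_{1\leq i\leq m}, \]
taken up to a common shift of the $a_i$. Put $\mu_i=d_i/r_i$ and
\[ n_i=a_i-a_{i+1},\qquad u_i=\mu_{i+1}-\mu_i,\qquad S_i=\sum_{j\leq i}\Big(\frac{r_jd}{r}-d_j\Big). \]
A \emph{type of degree $k$} is any such collection of integers, with $r_i>0$, $\de_i\geq0$ and $n_i>0$, for which $\sum r_i=r$, $\sum d_i=d$ and
\begin{equation}\label{degree}
\sum_{i=1}^m\de_i+\sum_{i=1}^{m-1}n_iS_i=\ka,\qquad\text{where }\ka=\frac{hk}{r}.
\end{equation}
For $0\leq i\leq m$, let $z_i=\de_{i+1}$ if $i<m$ and $r_{i+1}=1$, and let $z_i=0$ otherwise. Define
\begin{gather*}
\chi_{ij}=r_ir_j(a_i-a_j-1)(c+\mu_i-\mu_j)-r_j\de_i-r_i\de_j,\\
e_{ij}=\sum_{i\leq s<t\leq j}\chi_{st},\qquad e(\tau)=e_{1m}.
\end{gather*}
The range \eqref{star} consists of the types such that
\begin{equation}\tag{$\star$}\label{star}
S_i>0\ \text{ for }0<i<m,\qquad S_i>1\ \text{ whenever }z_i>0.
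\end{equation}
As $S_0=0$, this forces $z_0=0$. By \eqref{degree}, the range is finite for each $k$.

\begin{thm}\label{strata}
The set $\M(\tau)\subset\Hom_k(\PP^1,M)$ of morphisms of type $\tau$ is non-empty if and only if $\tau$ is in the range \eqref{star}. It is then irreducible, of dimension $2hk+(r^2-1)c+e(\tau)$.
\end{thm}

Call a type in the range \eqref{star} \emph{admissible} if
\begin{equation}\label{adm}
e_{ij}\geq(r_i+\dots+r_j-1)\,z_j\qquad\text{for all }1\leq i\leq j\leq m.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $r\leq4$. For every $C$, $\xi$ and $k$, the map $\tau\mapsto\overline{\M(\tau)}$ is a bijection from the admissible types of degree $k$ to the irreducible components of $\Hom_k(\PP^1,M)$.
\end{thm}

For $r=2$, admissibility says that $\M(\tau)$ has at least the expected dimension, and we recover the main theorem of \cite{C2}. Already for $r=3$ this dimension condition is too weak; the rank three list is written out in Corollary \ref{rank3}. One would like Theorem \ref{main} to hold in all ranks, but only one of its two implications does.

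\begin{thm}\label{allranks}
In any rank, every irreducible component of $\Hom_k(\PP^1,M)$ is $\overline{\M(\tau)}$ for a unique admissible $\tau$. If $g\geq3$ and $r\geq g+4$, or if $g=2$ and $r\geq9$, then for suitable $d$ and $k$ there is an admissible $\tau$ for which $\overline{\M(\tau)}$ is not a component.
\end{thm}

We do not know whether admissibility is sufficient in the intermediate ranks, and we do not obtain a complete list for $r\geq5$. The last theorem has no restriction on the rank. Let $W_\de$ be the image of $\Sym^\de(C)$ in $\Pic^\de(C)$.

\begin{thm}\label{mrc}
For $\tau$ in the range \eqref{star}, the MRC quotient of $\overline{\M(\tau)}$ is birational to
\[ J(C)^{m-1}\times W_{\de_1}\times\dots\times W_{\de_m}. \]
\end{thm}

\subsection{Main idea}

Admissibility is necessary because deformations of any consecutive group of pieces of $F$ lift to $F$. This extends an argument of Walter \cite[\S2]{W2}, who obtained the inequalities $\chi_{i,i+1}\geq0$.

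For the converse, suppose that $\M(\tau)$ lies in a larger component $\overline{\M(\sigma)}$. The canonical filtration of type $\sigma$ then specializes to a filtration of a general bundle of type $\tau$, and we must show that $e(\sigma)\leq e(\tau)$. In rank two this strategy goes back to Str{\o}mme \cite{St}, and it is used in \cite{W2} and \cite{C2}. There the limit subsheaf lies inside the canonical one. In higher rank the two filtrations may have different lengths and may cross. We bound $e(\sigma)$ by a function $\Phi$ of first Chern classes, and increase $\Phi$ by moving or deleting steps of the filtration until it can be compared with $e(\tau)$. One configuration in rank four also needs an estimate of second Chern classes.

\subsection{Notations}

We write $X=\PP^1\times C$ and $C_p=\{p\}\times C$. Twists $E(a)$ are by $O_{\PP^1}(a)$. The steps of the canonical filtration are denoted $F_{\leq i}$. A \emph{segment} of $F$ is a subquotient $E=F_{[i,j]}=F_{\leq j}/F_{\leq i-1}$, and we put $e(E)=e_{ij}$. The \emph{initial} and \emph{final} segments of $E$ are the $F_{[i,l]}$ and the $F_{[l,j]}$, for $i\leq l\leq j$. A sheaf and its numerical class are denoted by the same letter.

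\section{Review of sheaves on $\PP^1\times C$}

\subsection{Numerical classes}

For a real numerical class $E$ of positive rank, let $\al(E)$ be its slope on a ruling and $\mu(E)$ its slope on $C_p$. Let $\Delta(E)=\al(E)\mu(E)-\ch_2(E)/\rk E$. Riemann--Roch reads
\begin{equation}\label{RR}
\frac{\chi(E,E')}{\rk E\,\rk E'}=\big(\al(E)-\al(E')-1\big)\big(c+\mu(E)-\mu(E')\big)-\Delta(E)-\Delta(E').
\end{equation}
Thus $\de_i=r_i\Delta(F_i)$ and $\chi_{ij}=\chi(F_i,F_j)$.

Every $f:\PP^1\to M$ is induced by a bundle $F$, unique up to a twist, and $\deg f^*K_M^{-1}=2r^2\Delta(F)$ \cite[\S2]{Su}. Hence $r\Delta(F)=\ka$, and additivity of $\ch_2$ gives Sun's formula \eqref{degree}.

\subsection{The stack of sheaves of a given type}\label{stack}

By Serre duality and restriction to a general ruling, the pieces of a canonical filtration satisfy
\begin{equation}\label{van}
\Ext^2(F_j,F_i)=\Ext^2(F_j,F_i(-1))=0\qquad\text{for }i\leq j.
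\end{equation}
We use two known facts.

First, the torsion-free sheaves with generic splitting $O(a_i)^{r_i}$ and given invariants $d_i$ and $\de_i\geq0$ form a non-empty smooth irreducible stack $\Bb_i$ of dimension $r_i^2c+2r_i\de_i$. See \cite[Proposition 2]{W1} and \cite[\S3]{W2}.

Second, deformations of a filtered sheaf $E$ with pieces $P_s$ are governed by the groups $\Ext^q_-(E,E)$ of \cite{DLP}. These are the abutment of a spectral sequence formed by the $\Ext^q(P_t,P_s)$ with $s\leq t$. In particular, the stack of filtered sheaves has dimension at least
\begin{equation}\label{flagdim}
-\chi(E,E)+\sum_{s<t}\chi(P_s,P_t)
\end{equation}
at $E$, and it is smooth of this dimension if $\Ext^2_-(E,E)=0$.

By \eqref{van}, the stack $\Bb(\tau)$ of canonically filtered torsion-free sheaves of type $\tau$ is an iterated vector bundle stack over $\prod\Bb_i$. It is therefore smooth and irreducible, of dimension
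\begin{equation}\label{dimB}
-\chi(F,F)+e(\tau)=r^2c+2hk+e(\tau).
\end{equation}

We will need the general member of $\Bb_i$ (compare \cite{Br} in rank two). If $r_i=1$, it is a line bundle tensored with the ideal of $\de_i$ general points; let $D_i\subset C$ be their image. If $r_i\geq2$, it is the locally free kernel of a surjection
\begin{equation}\label{kernel}
O(a_i)\boxtimes V_i\longrightarrow O(a_i+1)\boxtimes O_{D_i},
\end{equation}
where $V_i$ is stable of degree $d_i+\de_i$ and $D_i$ is a reduced divisor of degree $\de_i$. Indeed, the kernel determines these data, since $V_i^*$ is the direct image of $F_i^*(a_i)$ on $C$. The data form a stack of dimension $r_i^2c+\de_i+(2r_i-1)\de_i=\dim\Bb_i$.

\section{The good locus}

The \emph{good locus} $\Bb^0(\tau)\subset\Bb(\tau)$ is the open substack where $F|_{C_p}$ is a stable bundle for every $p$. Such an $F$ is locally free.

Let $\Ff$ be the stack of filtered coherent sheaves $0=V_0\subset\dots\subset V_m=V$ on $C$ whose pieces have ranks $r_i$ and degrees $d_i$. It is smooth and irreducible. Let $\Ff^0$ be the open substack where the pieces are locally free. Stability of a general extension is due to Russo and Teixidor i Bigas \cite{RT}; iterated extensions on a general curve are treated in \cite{T}. We need the following version.

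\begin{lemma}\label{codim}
Assume $S_i>0$ for $0<i<m$. The locus in $\Ff^0$ where $V$ is not stable has positive codimension. The codimension is at least $2$ unless $g=r=2$ and $d$ is even.
\end{lemma}

\begin{proof}
Put $\bar d=\deg-\frac dr\rk$, so that $\bar d(V_i)=-S_i$. If $V$ is not stable, the maximum of $\bar d$ over all subsheaves is attained on a proper non-zero subbundle $V'$, and $\bar d(V')\geq0$. Let $V'_i$ and $V''_i$ be the pieces of the induced filtrations on $V'$ and $V/V'$. Denote their ranks by $r'_i,r''_i$ and their degrees by $d'_i,d''_i$.

There is no $\Ext^2$ on $C$, so the filtered extensions of $V/V'$ by $V'$ with these invariants form a stack of dimension $\dim\Ff+\sum_{i\geq j}\chi(V'_i,V''_j)$. Its image has codimension at least $cN+b$, where $N=\sum_{i\geq j}r'_ir''_j$ and
\begin{align*}
b&=\sum_{i\geq j}(d'_ir''_j-r'_id''_j)\\
&=\sum_jr''_j\big(\bar d(V')-\bar d(V'\cap V_{j-1})\big)+\sum_ir'_i\big(\bar d(V')-\bar d(V'+V_i)\big).
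\end{align*}
The number $b$ is an integer, and every term in the last line is non-negative.

Let $j$ be the first index with $r''_j>0$ and $i$ the last with $r'_i>0$. Then $V_{j-1}\subset V'\subset V_i$. If $i<j$, then $V'=V_i$, contrary to $S_i>0$. So $N\geq1$, and we are done if $b\geq1$. If $b=0$, then $\bar d(V_{j-1})=\bar d(V_i)=\bar d(V')\geq0$. Hence $j=1$, $i=m$ and $\bar d(V')=0$. In this case $N\geq r-1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
Let $F$ be in the good locus. The filtration restricts to a filtration of every $F|_{C_p}$, so $S_i>0$ for $0<i<m$. If $z_i>0$, then $F_{i+1}|_{C_p}$ has torsion for some $p$. This is impossible for $i=0$. For $i>0$ it shows that $F_{\leq i}|_{C_p}$ is not saturated, so $S_i>1$.

Conversely, assume \eqref{star}. Let $\Ff^1\subset\Ff$ be the open substack where the torsion of the pieces has total length at most one and occurs only in pieces $V_{i+1}/V_i$ with $z_i>0$. Then $\Ff^1\setminus\Ff^0$ consists of one irreducible divisor for each such $i$. This divisor contains a stable bundle. Indeed, since $S_i>1$, Lemma \ref{codim} gives a stable filtered bundle with $d_i,d_{i+1}$ replaced by $d_i+1,d_{i+1}-1$, and we replace its $i$-th step by a subsheaf of colength one containing the previous step. So the non-stable locus has codimension at least $2$ in $\Ff^1$.

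On a dense open substack of $\Bb(\tau)$, the restriction to every $C_p$ lies in $\Ff^1$. For each $p$ the restriction morphism is smooth, because $\Ext^2_-(F,F(-1))=0$ by \eqref{van}. On this open substack, the sheaves that are not stable on a given $C_p$ therefore have codimension at least $2$. As $p$ moves in a curve, $\Bb^0(\tau)\neq\emptyset$.

Tensoring by $\Pic^0(C)$ preserves types and stability, and acts transitively on the possible determinants of $F|_{C_p}$. We may therefore fix the determinant or let it vary, as convenient, in questions of density and closure. The fiber of $\Bb^0(\tau)$ over $\xi$ is irreducible by the description in Section \ref{stack}. Its points correspond bijectively to those of $\M(\tau)$ and have automorphism group $\mathbb{G}_m$. Hence $\dim\M(\tau)=\dim\Bb(\tau)-g+1$, and \eqref{dimB} gives the formula.
\end{proof}

\section{Families of vector bundles on $\PP^1\times C$}

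The $\M(\tau)$ partition $\Hom_k(\PP^1,M)$ into finitely many irreducible constructible sets. Each component is thus the closure of exactly one of them. The next proposition gives the first assertion of Theorem \ref{allranks}.

\begin{prop}\label{necessary}
If $\overline{\M(\tau)}$ is a component, then $\tau$ is admissible.
\end{prop}

\begin{proof}
Let $F$ correspond to a general point. All sheaves near $F$ then have type $\tau$. By \eqref{van} and semicontinuity, a small deformation of a segment $E$ lifts to a deformation of $F$ in which the other pieces are unchanged. The degrees in the generic splitting of the deformed segment stay between the extreme degrees of $E$, so its canonical pieces are canonical pieces of the deformed $F$. Hence all sheaves near $E$ have the same type as $E$. The stack of sheaves therefore has dimension $-\chi(E,E)+e(E)$ at $E$. This dimension is always at least $-\chi(E,E)$, so $e(E)\geq0$. This proves \eqref{adm} when $z_j=0$.

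Suppose $z_j>0$. Let $E=F_{[i,j+1]}$ and $L=F_{j+1}^{**}$, and let $\phi:E\to L$ be the natural map. Deformations of the triple $(E,L,\phi)$ are governed by
\[ T=\operatorname{Cone}\big(\RHom(E,E)\oplus\RHom(L,L)\to\RHom(E,L)\big)[-1]. \]
Since $\phi$ is generically surjective, $\Hom(L,E\otimes K_X)\to\Hom(E,E\otimes K_X)$ is injective. By Serre duality $H^3(T)=0$. So the stack of triples has dimension at least
\[ -\chi(T)=-\chi(E,E)+\chi(E-L,L). \]
In a nearby triple $(E',L',\phi')$, the sheaf $E'$ has the type of $E$. Then $\phi'$ factors through the last piece of $E'$ and identifies $L'$ with the double dual of this piece. Thus $E'$ determines the triple, and
\[ e_{ij}+\chi(F_{[i,j]},F_{j+1})=e(E)\geq\chi(E-L,L). \]
The class of $L$ is that of $F_{j+1}$ plus $z_j$ points. So the right side equals $\chi(F_{[i,j]},F_{j+1})+(r_i+\dots+r_j-1)z_j$.
\end{proof}

\begin{lemma}\label{dual}
If $F$ is general of admissible type $\tau$, then $F^*$ is general of an admissible type $\tau^*$, and $e(\tau^*)=e(\tau)$.
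\end{lemma}

\begin{proof}
By \eqref{adm} with $i=j$, if $z_i>0$ then $r_i=r_{i+1}=1$. As $H^2(X,\mathcal{H}om(F_{i+1},F_i))=0$, a general extension of $F_{i+1}$ by $F_i$ is locally free at the $z_i$ singular points of $F_{i+1}$. So $F/F_{\leq i}$ is singular exactly at these points. The canonical filtration of $F^*$ is given by annihilators, and its piece corresponding to $F_i$ has colength $z_i$ in $F_i^*$.

Thus dualizing reverses the order of the pieces, changes the signs of $a_i$ and $d_i$, preserves $\de_i$ when $r_i\geq2$, and sends $z_i$ to $z_{m-i}$. With $\rho=r_i+\dots+r_j$, the difference of the two sides of \eqref{adm} is
\[ \sum_{i\leq s<t\leq j}r_sr_t(a_s-a_t-1)(c+\mu_s-\mu_t)-\sum_{\substack{i\leq s\leq j\\ r_s\geq2}}(\rho-r_s)\de_s-(\rho-1)\sum_{s=i-1}^jz_s. \]
This expression is invariant under the operation. So $\tau^*$ is admissible and $e(\tau^*)=e(\tau)$. The two loci have the same dimension, so $F^*$ is general.
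\end{proof}

\section{Subsheaves of a general bundle}\label{subsheaves}

In this section and the next, $r\leq4$, the type $\tau$ is admissible, and $F$ is very general in $\Bb^0(\tau)$. For classes of equal rank, write $G\preceq G'$ if $\al(G)\leq\al(G')$ and $\mu(G)\leq\mu(G')$. For a segment $B$, let $\ell_B$ be the rank one class with the same $\al$ and $\mu$ as $B$ and with $\Delta=0$.

Call a segment $B$ \emph{stable} if all its proper initial segments have smaller $\mu$. Then $\Delta(B)\geq0$, by \eqref{degree} applied to $B$. Also $B|_{C_p}$ is stable for general $p$, by Lemma \ref{codim} and the smoothness of restriction.

Every segment $E$ decomposes into consecutive stable segments with non-increasing $\mu$: take the shortest initial segment of maximal $\mu$, and repeat. The first and last of these give the maximal and minimal slopes of $E|_{C_p}$.

\begin{lemma}\label{line}
Let $E$ be a segment.
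\begin{itemize}
\item[i)] If $G\subset E$ has rank one, there is a stable initial segment $B$ of $E$ with $\mu(G)\leq\mu(B)$ and $\al(G)\leq a_i$ for every piece $F_i$ of $B$. In particular $G\preceq\ell_B$.
\item[ii)] If $L$ is a torsion-free quotient of $E$ of rank one, there is a stable final segment $B$ of $E$ with $\mu(L)\geq\mu(B)$ and $\al(L)\geq a_i$ for every piece $F_i$ of $B$. In particular $\ell_B\preceq L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E'$ be the shortest initial segment containing $G$. Then $G$ maps non-trivially to the last piece $F_j$ of $E'$, so $\al(G)\leq a_j$. Take for $B$ the first stable segment of $E'$. For ii), use the shortest final segment of which $L$ is a quotient, and take its last stable segment.
\end{proof}

\begin{lemma}\label{plane}
Let $r=4$, and let $G\subset F$ be saturated of rank two, with $\al(G)>\al(F)$. Then $G\preceq\tg$ for a class $\tg$ of one of the following forms.
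\begin{itemize}
\item[i)] $\tg$ is an initial segment of $F$ of rank two.
\item[ii)] $r_1=1$ and $\tg=F_1+\ell_B$, where $B$ is a stable initial segment of $F/F_1$ of rank at least two. Every rank one subsheaf $G'\subset G$ with $\al(G')>\al(G)$ satisfies $G'\preceq F_1$.
\item[iii)] $\tg=\frac23E$, where $E=F_{\leq m-1}$ is a stable segment of rank three containing $G$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is not an initial segment. If $F_1\subset G$, then $r_1=1$, and Lemma \ref{line} applied to $G/F_1\subset F/F_1$ gives i) or ii). Here a rank one subsheaf of $G$ not contained in $F_1$ has $\al\leq\al(G/F_1)<\al(G)$.

Suppose $F_1\not\subset G$. Let $b_1\geq b_2$ and $a^{(1)}\geq\dots\geq a^{(4)}$ be the generic splitting degrees of $G$ and $F$. If $G\to F_m$ is non-zero, then $b_2\leq a^{(4)}$. Since
\[ a^{(2)}+a^{(4)}\leq2\al(F)<b_1+b_2, \]
we get $b_1>a^{(2)}$. This forces $F_1\subset G$, a contradiction.

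So $G\subset E=F_{\leq m-1}$, and $\rk E=3$. The map $F_1\to E/G$ is non-zero, so $\al(E/G)\geq a_1$. Hence $G\preceq E-\ell_B$, where $B$ is the last stable segment in the decomposition of $E$. The cases $\rk B=1,2,3$ give i), ii), iii). When $\rk B=2$ we have $\mu_1\geq\mu(B)$, so all rank one subsheaves of $E$ are $\preceq F_1$.
\end{proof}

By admissibility, $e(E)\geq0$ for all segments. So for an initial segment $B$ of $E$,
\begin{equation}\label{cut}
\chi(B,E-B)=e(E)-e(B)-e(E/B)\leq e(E).
\end{equation}

\begin{lemma}\label{estimate}
Let $E$ be a segment of rank at least two.
\begin{itemize}
\item[i)] If $B$ is a stable initial segment of $E$, with $\rk B\geq2$ or $\Delta(B)=0$, then $\chi(\ell_B,E-\ell_B)\leq e(E)$.
\item[ii)] If $B$ is a stable final segment of $E$, then $\chi(E-\ell_B,\ell_B)\leq e(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=\rk E\leq4$ and $x=\rk B$. By \eqref{RR},
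\begin{equation}\label{ell}
\chi(\ell_B,E-\ell_B)=\tfrac1x\chi(B,E-B)+(\rho-2x)\Delta(B)-(x-1)c.
\end{equation}
The same formula holds with the two arguments of each $\chi$ exchanged. Together with \eqref{cut}, this proves everything except ii) for $x=1$. In that case \eqref{adm} gives $(\rho-2)\Delta(B)\leq e(E-B)$, as required.
\end{proof}

Part i) applies to all stable initial segments of $F$, since $z_0=0$.

\section{Irreducible components in rank at most four}

\subsection{Chains}

A \emph{chain} $P=(\ga_1,\dots,\ga_{t-1})$ is a sequence of real numerical classes, called \emph{vertices}, with integer ranks $0<\rk\ga_1<\dots<\rk\ga_{t-1}<r$. Set $\ga_0=0$ and $\ga_t=F$. The pieces are $P_s=\ga_s-\ga_{s-1}$. Let $\rho_s=\rk P_s$ and $w=\max\rho_s$. Primed letters always refer to the chain under discussion:
\begin{align*}
n'_s&=\al(P_s)-\al(P_{s+1}),& A'_s&=\rk\ga_s\cdot(\al(\ga_s)-\al(F)),\\
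u'_s&=\mu(P_{s+1})-\mu(P_s),& S'_s&=\rk\ga_s\cdot(\mu(F)-\mu(\ga_s)).
\end{align*}
The $A'_s$ determine the $n'_s$, and the $S'_s$ determine the $u'_s$. Additivity of $\ch_2$ gives
\[ \de':=\sum\rho_s\Delta(P_s)=\ka-\sum n'_sS'_s=\ka-\sum u'_sA'_s. \]
Let $e(P)=\sum_{s<s'}\chi(P_s,P_{s'})$. Separating the symmetric and antisymmetric parts of \eqref{RR}, we find
\[ e(P)=\sum(\rho_s+\rho_{s+1})(cA'_s+S'_s)+\sum\rho_s^2\Delta(P_s)-c\sum_{s<s'}\rho_s\rho_{s'}-r\ka. \]
Define $\Phi(P)$ by replacing $\sum\rho_s^2\Delta(P_s)$ with $w\de'$ in this formula. Then $\Phi$ depends only on the ranks and first Chern classes of the vertices. We have $e(P)\leq\Phi(P)$ if all $\Delta(P_s)\geq0$. We have $e(P)=\Phi(P)$ if $\Delta(P_s)=0$ whenever $\rho_s<w$. Moreover,
\begin{equation}\label{deriv}
\frac{\partial\Phi}{\partial A'_s}=(\rho_s+\rho_{s+1})c-wu'_s,\qquad
-\frac{\partial\Phi}{\partial S'_s}=wn'_s-(\rho_s+\rho_{s+1}).
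\end{equation}

To \emph{raise} vertices to larger classes for $\preceq$ means to decrease the $S'_s$ first, keeping the $A'_s$ fixed, and then to increase the $A'_s$. By \eqref{deriv}, the change of $\Phi$ is controlled by the initial values of the $n'_s$ and the final values of the $u'_s$.

If the vertex $\ga_s$ is deleted, the merged piece has maximal rank, because $r\leq4$. The resulting changes are
\begin{equation}\label{delete}
\begin{aligned}
\Phi_{\rm new}-\Phi&=(\rho_s+\rho_{s+1}-w)\de'-\rho_s\rho_{s+1}(n'_s-1)(c-u'_s),\\
\de'_{\rm new}-\de'&=\frac{\rho_s\rho_{s+1}}{\rho_s+\rho_{s+1}}\,n'_su'_s.
\end{aligned}
\end{equation}
Call $\ga_s$ \emph{removable} if $(n'_s-1)(c-u'_s)\leq0$. When $\de'\geq0$, deleting a removable vertex does not decrease $\Phi$.

\subsection{Reduction to four shapes}

By Proposition \ref{necessary}, Theorem \ref{main} follows once we show that $\overline{\M(\tau)}$ is a component. Suppose it is not. Then it lies in a component $\overline{\M(\sigma)}$, where $\sigma$ is admissible and
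\[ e(\sigma)>e(\tau)\geq0. \]
Write $F$ as the limit of a one-parameter family of general bundles of type $\sigma$. By properness of Quot schemes, their canonical filtrations specialize to subsheaves $G_1\subset G_2\subset\cdots$ of $F$ with the same numerical classes. Let $\oG_s$ be the saturation of $G_s$, so that $G_s\preceq\oG_s$.

The chain $P_\sigma=(G_1,G_2,\dots)$ has $\de'\geq0$ and $\Phi(P_\sigma)\geq e(\sigma)$. Its gaps $n'_s$ are positive integers. Admissibility of $\sigma$ gives $u'_s\leq c$ whenever $n'_s\geq2$. By \eqref{degree}, $S'_s\leq\ka$, and this persists when vertices are raised. By Lemma \ref{dual}, we are free to dualize the whole family.

\begin{lemma}\label{reduce}
There is a chain $P$ with $\Phi(P)>e(\tau)$, each of whose vertices $\ga$ satisfies $G_s\preceq\ga\preceq\oG_s$ for some $s$. After dualizing if necessary, it has one of the following shapes:
\begin{itemize}
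\item[I.] ranks $(1,r-1)$, with $A'_1\geq1$;
\item[II.] ranks $(2,2)$, with $A'_1\geq2$;
\item[III.] ranks $(1,2,1)$, with $n'_1,n'_2\geq\frac32$ and $u'_1,u'_2\leq c$;
\item[IV.] ranks $(1,1,2)$, with $n'_1\geq1$, $n'_2\geq\frac32$ and $u'_1,u'_2\leq c$.
\end{itemize}
In shape IV, either $\sigma$ has four pieces and all its gaps are at least $2$, or $P=(G_1,G_2)$ and $e(P)\geq e(\sigma)$.
\end{lemma}

\begin{proof}
As $e(\sigma)>0$, the type $\sigma$ has at least two pieces. If it has exactly two, its gap is at least $2$, and $P_\sigma$ has shape I or II.

Suppose $r=4$ and $\sigma$ has three pieces. If a vertex next to the rank two piece has $n'_s=1$, delete it; this gives shape I. Otherwise $P_\sigma$ satisfies the conditions on the $n'_s$ in III or IV. We return to this case in the last paragraph.

Suppose $r\geq3$ and all pieces of $\sigma$ have rank one. If some gap is $1$, that vertex is removable. If all gaps are at least $2$, we produce a removable vertex by starting to raise the $G_s$ to the $\oG_s$. Decreasing the $S'_s$ decreases neither $\Phi$ nor $\de'$. If some $u'_s>c$ after this, stop. Otherwise increase the $A'_s$ linearly, and stop when some $n'_s$ reaches $1$. Along the way $\Phi$ does not decrease. Also $\de'\geq0$, because $\de'$ is affine along this path and non-negative at both ends. Some gap must reach $1$. If not, the $\oG_s$ would form the canonical filtration of $F$, which gives $e(\sigma)\leq e(\tau)$.

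We now have a removable vertex, $\de'\geq0$, and all $n'_s\geq1$. If $r=3$, delete the vertex to get shape I. If $r=4$, delete a removable vertex with $u'_s\geq0$ if there is one; then $\de'$ stays non-negative. If there is none, all $u'_s\leq c$. We then delete a removable vertex with $u'_s<0$, and the remaining $u'_s$ are still at most $c$. In both cases the conditions on the $n'_s$ in III or IV hold.

We are left with a chain of three pieces which satisfies the conditions on the $n'_s$, and for which $\de'\geq0$ or both $u'_s\leq c$. If some $u'_s>c$, delete that vertex. This gives shape I or II; in the latter case the remaining vertex has $A'=n'_2+n'_1/2\geq2$. For the last assertion, note that deleting a removable vertex from $P_\sigma$ does not decrease $e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We derive a contradiction from each shape.

\medskip\noindent\textbf{Shape I.} Here
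\[ \Phi=r(A'_1-1)(c-S'_1)+c-\ka. \]
If $S'_1>c$, then $\Phi\leq c-\ka<0$. Otherwise raising the vertex to the class $\ell_B$ of Lemma \ref{line} does not decrease $\Phi$. By Lemma \ref{estimate}, $\Phi(P)\leq\chi(\ell_B,F-\ell_B)\leq e(\tau)$.

\medskip\noindent\textbf{Shape II.} Here
\[ \Phi=2(A'_1-2)(2c-S'_1)+4c-2\ka. \]
If $S'_1>2c$, then $\Phi<0$. Otherwise $\Phi(P)\leq\Phi(\tg)$, with $\tg$ as in Lemma \ref{plane}. The class $\tg$ has the rank and first Chern class of $U+tB$, where $U$ is zero or an initial segment, $B$ is a stable segment following it, and $0\leq t<1$. Since $\chi(B,B)\leq0$, inequality \eqref{cut} gives
\[ \Phi(\tg)=(1-t)\chi(U,F-U)+t\chi(U+B,F-U-B)+t(1-t)\chi(B,B)\leq e(\tau). \]

\medskip\noindent\textbf{Shape III.} Write $P=(G,F-L)$. Lemma \ref{line} gives a stable initial segment $B$ and a stable final segment $B'$ with $G\preceq\ell_B$ and $\ell_{B'}\preceq L$. They have no piece in common, because $\al(G)>\al(L)$. Raise $P$ to $(\ell_B,F-\ell_{B'})$.

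Initially $S'_1=(3u'_1+u'_2)/4\leq c$, and likewise $S'_2\leq c$. By \eqref{star}, the final values of $S'_1$ and $S'_2$ lie in $[0,c]$. So the final value of $u'_1=(3S'_1-S'_2)/2$ is at most $3c/2$, and likewise for $u'_2$. By \eqref{deriv}, $\Phi$ does not decrease.

By duality we may assume $\rk B\leq\rk B'$. If $\rk B=1$, put $E=F/F_1$. The final value of $\Phi$ is
\[ \chi(F_1,E)+\chi(E-\ell_{B'},\ell_{B'})\leq\chi(F_1,E)+e(E)=e(\tau). \]
Otherwise $\rk B=\rk B'=2$. By \eqref{ell}, the final value is
\begin{multline*}
\chi(\ell_B,F-\ell_B)+\chi(F-\ell_{B'},\ell_{B'})-\chi(\ell_B,\ell_{B'})\\
=\tfrac34\chi(B,B')-2c-\Delta(B)-\Delta(B')\leq e(\tau).
\end{multline*}

\medskip\noindent\textbf{Shape IV.} Write $P=(G,\ga)$. Then $A'_2\geq2$, and \eqref{delete} gives
\begin{equation}\label{IV}
\Phi(G,\ga)=\Phi(\ga)+(n'_1-1)(c-u'_1).
\end{equation}
Let $\tg$ be given by Lemma \ref{plane} for $\oG_2$, and raise $\ga$ to $\tg$. By \eqref{deriv}, $\Phi(G,\ga)$ does not decrease, since $u'_2$ only goes down. Meanwhile $\Phi(\ga)\leq e(\tau)$ throughout, by the argument for shape II. So the product in \eqref{IV} stays positive, and by continuity both its factors do. Consequently $\al(G)>\al(\tg)$. Raising $G$ afterwards keeps both factors positive and does not decrease $\Phi$. We go through the cases of Lemma \ref{plane}.

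In case ii), $\al(\oG_1)>\al(\oG_2)$, so $G\preceq F_1$. With $E=F/F_1$, Lemma \ref{estimate} gives
\[ \Phi(P)\leq\Phi(F_1,F_1+\ell_B)=\chi(F_1,E)+\chi(\ell_B,E-\ell_B)\leq e(\tau). \]

In case iii), raise $G$ to $\ell_B$, where $B$ is a stable initial segment of $E$. Put $y=\al(B)-\al(E)>\frac12$ and $s=\mu(E)-\mu(B)\geq0$. Lemma \ref{estimate} says that $3(y-1)(c-s)-3\Delta(E)+c\leq e(E)$. So the product in \eqref{IV} is
\[ (2y-1)(c-2s)\leq2(y-1)(c-s)+c\leq\tfrac23e(E)+2\Delta(E)+\tfrac c3. \]
On the other hand, $\Phi(\frac23E)=\frac23\chi(E,F_m)-2c-4\Delta(E)$. The sum is at most $\frac23e(\tau)$.

In case i), $\tg=U$ is an initial segment. Since $\al(\oG_1)>\al(U)$, we have $r_1=r_2=1$ and $\oG_1=F_1$. This is the case that needs second Chern classes.

\subsection{The remaining case}

Put
\[ W=F/U,\qquad v=\mu(W)-\mu_2,\qquad z=\de_2,\qquad D=2\al(U)-2\al(\ga)\geq0. \]
We have $\Phi(F_1,U)=\chi(U,W)+\chi_{12}+z\leq e(\tau)+z$. When $\ga$ is raised to $U$, the coordinate $A'_2$ increases by $D$ while $u'_2\leq\min(c,v)$. Since $\Phi(P)>e(\tau)$, formula \eqref{deriv} gives
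\begin{equation}\label{zlow}
z>0,\qquad z>D(3c-2v).
\end{equation}
From $\chi_{12},\chi_{23}\geq0$ we get $z\leq(n_i-1)(c-u_i)$ for $i=1,2$. So $n_1,n_2\geq2$ and $u_1,u_2<c$. We claim that
\begin{equation}\label{zup}
2z\leq(n_2-1)(3c-2v).
\end{equation}
If $m=3$, then $v=u_2$. If $m=4$, then $2v=2u_2+u_3$. So the claim is clear unless $m=4$ and $u_3>c$. In that case $\chi_{34}\geq0$ forces $n_3=1$, and $e_{24}\geq0$ gives
\[ 2z\leq(n_2-1)(2c-2v)+c-(u_2+u_3). \]
Here $u_2+u_3=v+u_3/2>v+u_1/2=S_2>0$, and \eqref{zup} follows.

In particular $3c-2v>0$. This number exceeds $c$ if $m=3$ and is an integer if $m=4$. Comparing \eqref{zlow} and \eqref{zup}, we obtain
\begin{equation}\label{small}
3c-2v\geq1,\qquad 2D<n_2-1.
\end{equation}
A rank two subsheaf of $F$ not contained in $U$ has degree at most $a_1+a_3=2\al(U)-n_2$ on a ruling. Hence $\oG_2=U$. We now treat the two alternatives at the end of Lemma \ref{reduce}.

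\medskip\noindent\textbf{Case a: $\sigma$ has four pieces and all its gaps are at least $2$.}
Apply Lemma \ref{line} to $\oG_3/U\subset W$, obtaining a segment $B$. If $B$ has rank one and $u_3\leq c$, let $\ell=F_3$. Otherwise let $\ell$ be the rank one class with $\al=\al(W)+\frac12$, $\mu=\mu(W)$ and $\Delta=0$. In the second situation $W$ is a stable segment, and either $B=W$, or $u_3>c$ and $n_3=1$. So $\oG_3/U\preceq\ell$ in both situations.

Raise $P_\sigma$ to $(F_1,U,U+\ell)$. The final values of the $u'_s$ are $(u_1,u_2,u_3)$ or $(u_1,v,0)$, all at most $2c$. By \eqref{deriv},
\[ e(\sigma)\leq\chi_{12}+\chi(U,W)+\chi(\ell,W-\ell). \]
The last term is $e(W)$ in the first situation and $-2\Delta(W)\leq0$ in the second. So $e(\sigma)\leq e(\tau)$, a contradiction.

\medskip\noindent\textbf{Case b: $P=(G_1,G_2)$ and $e(P)\geq e(\sigma)$.}
Now $D$ and $n'_1$ are integers. So $n_2\geq2D+2$, and $n'_1\geq2$; recall also that $u'_1<c$. Consider the subsheaf $G_2\cap F_1$ and the image of $G_2$ in $F_2$. Their double duals are $H=F_1(-\Gamma_1)$ and $F_2^{**}(-\Gamma_2)$, for effective divisors $\Gamma_1$ and $\Gamma_2$. Let $\Gamma_i$ have degree $x_i$ on a ruling and $y_i$ on $C_p$. Then $x_1+x_2=D$.

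Let $\nu$ be the number of singular points of $F_2$ lying on $\Gamma_2$. The line bundles of degree $y_2$ on $C$ with $j+1$ independent sections form a family of dimension at most $y_2-j$. Each gives a linear system of dimension $(x_2+1)(j+1)-1$ on $X$. So the divisors numerically equivalent to $\Gamma_2$ depend on at most $y_2+x_2(y_2+1)$ parameters. The $z$ singular points are very general, hence
\begin{equation}\label{nu}
\nu\leq y_2(x_2+1)+x_2.
\end{equation}
The other $z-\nu$ points contribute to the colength of the image of $G_2$ in its double dual. Thus $\Delta(G_2-H)\geq z-\nu$.

Both $G_1$ and $H$ have $\Delta=0$, and $G_1\preceq H$. In the expression
\[ \chi(G_1,G_2)=(n'_1-2)(c-u'_1/2)-2\Delta(G_2), \]
both factors are non-negative. Therefore $\chi(G_1,G_2)\leq\chi(H,G_2)$, and
\begin{equation}\label{last}
e(\sigma)\leq e(G_1,G_2)\leq e(H,G_2)\leq\Phi(H,G_2)-z+\nu.
\end{equation}
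The chain $(H,G_2)$ has $n'_1\geq2$ and $n'_2\geq n_2-x_2-D/2$. So $2n'_2-3\geq2n_2-3D-3\geq D+1$. Raise this chain to $(F_1,U)$. By \eqref{deriv}, \eqref{small} and \eqref{nu},
\begin{align*}
\Phi(F_1,U)-\Phi(H,G_2)&=y_1(2n'_1-2)+(y_1+y_2)(2n'_2-3)\\
&\qquad+2x_1(c-u_1)+D(3c-2v)\\
&\geq y_2(D+1)+D\ \geq\ \nu.
\end{align*}
Then \eqref{last} gives $e(\sigma)\leq\Phi(F_1,U)-z\leq e(\tau)$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{MRC fibrations of the loci $\M(\tau)$}

The rank is again arbitrary.

\begin{proof}[Proof of Theorem \ref{mrc}]
To a general point of $\M(\tau)$ associate the line bundles $N_i=\det F_i|_{C_p}$ and $O(D_i)$, with $D_i$ as in Section \ref{stack}. This defines a dominant rational map to
\[ Y=\Big\{(N_i)\in\prod\Pic^{d_i}(C)\ \Big|\ \bigotimes N_i\cong\xi\Big\}\times\prod W_{\de_i}\ \cong\ J(C)^{m-1}\times\prod W_{\de_i}. \]
We parametrize a general fiber. Each $D_i$ moves in a projective space. If $r_i=1$, the singular points of $F_i$ are the graph of an element of $H^0(O_{D_i})$. If $r_i\geq2$, the bundle $V_i$ has fixed determinant $N_i(D_i)$. A general bundle with this determinant occurs in a family over an affine space, as an extension of a fixed line bundle by a fixed sum of line bundles. Given $V_i$ and $D_i$, the map \eqref{kernel} moves in a vector space. Finally, the successive extension classes move in vector spaces.

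Over dense open sets, these vector spaces form vector bundles. So the general fiber is irreducible and unirational. Since $Y$ lies in an abelian variety, it contains no rational curve. Hence the map is the MRC fibration.
\end{proof}

\section{Particular cases and examples}

\subsection{Rank three}

Theorem \ref{main} becomes the following list.

\begin{cor}\label{rank3}
Let $r=3$. The components of $\Hom_k(\PP^1,M)$ correspond bijectively to the data below, and have dimension $2hk+8c+e$.
\begin{itemize}
\item[i)] One component with $m=1$ and $e=0$, if $3\mid hk$.
\item[ii)] A sign $\pm$, for the ranks $(1,2)$ and $(2,1)$ respectively, and integers $n,s\geq1$ and $\de\geq0$ with
\[ s\equiv\pm d\pmod 3,\qquad hk=ns+3\de,\qquad e=(n-1)(2c-s)-\de\geq0. \]
\item[iii)] Integers $n_1,n_2\geq1$, $z_1,z_2\geq0$ and $u_1,u_2$ subject to the following conditions. The numbers $s_1=2u_1+u_2$ and $s_2=u_1+2u_2$ are positive, $s_i>3$ if $z_i>0$, and
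\begin{gather*}
s_1\equiv d\pmod3,\qquad hk=n_1s_1+n_2s_2+3(z_1+z_2),\\
z_1+z_2\leq(n_i-1)(c-u_i)\quad(i=1,2),\\
e=\sum_{i=1}^2(n_i-1)(c-u_i)+(n_1+n_2-1)(c-u_1-u_2)-2(z_1+z_2)\geq0.
\end{gather*}
\end{itemize}
\end{cor}

\noindent\textbf{Example 1: cubics.} For $d=1$ and $k=3$ there is one component of each kind. Their dimensions are $8g-2$, $12g-8$ and $9g-4$. Their MRC quotients are $C$, $J(C)$ and $J(C)^2$.

\medskip\noindent\textbf{Example 2: a large family that is not a component.} Let $g\geq3$ and $n\geq5$. Take three pieces of rank one, with all $\de_i=0$ and $(n_1,n_2,u_1,u_2)=(2,n,g,0)$. This type is in the range \eqref{star}, and $e(\tau)=(n-1)c-n-2>0$. But $\chi_{12}=-1$, so $\overline{\M(\tau)}$ is not a component.

\subsection{Large rank}

\begin{proof}[End of the proof of Theorem \ref{allranks}]
Let $j=1$ if $g\geq3$ and $j=2$ if $g=2$. Put $R=r-j-1$. The assumptions give $R\geq g+2$, and $R\geq6$ if $g=2$. Let $\tau$ have $m=j+2$ pieces, with all $n_i=R+1$, as follows.
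\begin{itemize}
\item The first $j+1$ pieces have rank one and $d_i=0$.
\item The last piece has rank $R$ and $d_m=d=Rc-1$.
\item $\de_{j+1}=1$, and the other $\de_i$ vanish.
\end{itemize}
Define $k$ by \eqref{degree}. We have $S_i=id/r$ for $i\leq j+1$, and $S_j>1$. So \eqref{star} holds. Moreover $\chi_{st}\geq1$ for $s<t\leq j+1$, $\chi_{sm}\geq0$ for all $s<m$, and $\chi_{j+1,m}=0$. So $\tau$ is admissible.

Let $F$ be general of this type. Write $F_{j+1}=I_q\otimes L$, where $L$ is a line bundle and $q$ is a point. Let $C_p$ pass through $q$, and put $L'=L(-C_p)\subset F_{j+1}$. Replace the step $F_{\leq j+1}$ of the canonical filtration by the preimage of $L'$. The quotient $T=F_{j+1}/L'$ is a line bundle of degree $-1$ on $C_p$. So the bound \eqref{flagdim} for the new filtration exceeds $\dim\Bb(\tau)$ by
\[ \chi(L',T)+\chi(L',F_m)-\chi_{j+1,m}=-g+(R-1)>0. \]

A sheaf of type $\tau$ has only one filtration with these numerical classes. Its first $j$ steps must be the canonical ones. The next piece has degree $a_{j+1}-1>a_m$ on a ruling, so it lies in $I_q\otimes L$. It must then be $L(-C_p)$ with $q\in C_p$.

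If $\overline{\M(\tau)}$ were a component, all sheaves near $F$ would have type $\tau$. The stack of such filtrations would then have local dimension at most $\dim\Bb(\tau)$, a contradiction.
\end{proof}

For $g\geq3$ these examples have $\gcd(r,d)=\gcd(r,2g-1)$. They therefore include cases where $M$ is smooth and projective.

\begin{thebibliography}{DLP}

\bibitem[Br]{Br} J.E. Brosius, \emph{Rank $2$ vector bundles on a ruled surface I, II}, Math. Ann. \textbf{265} (1983), 155--168; \textbf{266} (1983), 199--214.

\bibitem[C1]{C1} A.-M. Castravet, \emph{Rational families of vector bundles on curves, I}, arXiv:math/0302133.

\bibitem[C2]{C2} A.-M. Castravet, \emph{Rational families of vector bundles on curves, II}, arXiv:math/0302135.

\bibitem[DLP]{DLP} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 193--243.

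\bibitem[DN]{DN} J.-M. Dr\'ezet, M.S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[MT]{MT} Y. Mustopa, M. Teixidor i Bigas, \emph{Rational curves on moduli spaces of vector bundles}, arXiv:2007.10511.

\bibitem[RT]{RT} B. Russo, M. Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem[St]{St} S.A. Str{\o}mme, \emph{Deforming vector bundles on the projective plane}, Math. Ann. \textbf{263} (1983), 385--397.

\bibitem[Su]{Su} X. Sun, \emph{Minimal rational curves on moduli spaces of stable bundles}, Math. Ann. \textbf{331} (2005), 925--937.

\bibitem[T]{T} M. Teixidor i Bigas, \emph{Stratification of the moduli space of vector bundles}, Pacific J. Math. \textbf{332} (2024), no.~2; arXiv:2207.02124.

\bibitem[W1]{W1} C.H. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, arXiv:alg-geom/9311005.

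\bibitem[W2]{W2} C.H. Walter, \emph{Components of the stack of torsion-free sheaves of rank $2$ on ruled surfaces}, arXiv:alg-geom/9312011.

\end{thebibliography}
\end{document}
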